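\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\renewcommand{\P}{\mathsf P}
\newcommand{\Q}{\mathsf Q}
\newcommand{\E}{\mathsf E}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\ws}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[A criterion for LAMN of multivariate stable SDE]{A criterion for the LAMN
property of multivariate stable-driven equations observed at high frequency}
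\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a high-frequency sample from the $d$-dimensional equation
$dX_t=b(X_t,\beta)dt+A(X_{t-},\gamma)dZ_t$, where the coefficients are Lipschitz and
$Z$ is a strictly $\al$-stable process with an arbitrary non-degenerate spectral
measure. For $1<\al<2$ we prove that all such equations have the LAMN property at the
usual rates if and only if the spectral measure has a density whose square root belongs
to the Sobolev space $W^{1-\al/2,2}$ of the sphere. This condition is sufficient for
every $\al\in(0,2)$, and it is not necessary for $\al<1$. The criterion follows from a
two-sided formula, valid for $1<\al<2$ and every non-degenerate spectral measure, for the
largest Hellinger distance between a stable law and its small linear perturbations. The
formula also gives rates when the criterion fails. In the plane, every exponent strictly
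between $1/2$ and $1/\al$ occurs as a minimax rate.
\end{abstract}

\maketitle

\section{Introduction}

In the theory founded by Le Cam \cite{LeC60}, the attainable accuracy of estimators is
read off from the local behavior of the likelihood ratio. For a process observed on a
fixed time interval, the relevant notion is Jeganathan's local asymptotic mixed normality
(LAMN) \cite{Jeg82}, which allows the Fisher information to be random. Gobet \cite{Gob01}
established it for elliptic diffusions observed at high frequency, in any dimension.

For pure-jump noise the theory has been developed mainly on the real line, where the
stable laws form a regular family \cite{DuM73}. Local asymptotic normality (LAN) for
stable and locally stable L\'evy processes was studied by A\"{\i}t-Sahalia and Jacod
\cite{AJ07}, Ivanenko, Kulik and Masuda \cite{IKM15}, and Brouste and Masuda
\cite{BM18}. The paper \cite{IKM15} raised the problem of proving LAMN for stochastic
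differential equations with a parameter in a state-dependent jump coefficient. For scalar
equations with a constant jump coefficient see \cite{CG15,CGN19,BDN}. Cl\'ement
\cite{Cle23} showed that a scalar equation with suitably truncated jumps is close in total
variation to an explicit scheme, and proposed this as a route to the state-dependent case.
Estimators for scalar equations are constructed in \cite{Mas19,CG20,KM26}.

In dimension $d\ge2$ there is an obstacle that has no counterpart for diffusions. A stable
law is specified by a measure $\lambda$ on the unit sphere, and far from the origin its
density $p$ inherits the irregularities of $\lambda$; see Watanabe \cite{Wat07}. The score
of a matrix parameter involves $|y||\nabla p(y)|/p(y)$, so it need not be square
integrable. To our knowledge it has not been determined which stable laws have finite
information for a matrix parameter, even for independent observations.

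We settle this question for $1<\al<2$, with no symmetry or regularity assumption on
$\lambda$, and we show that the answer also governs stochastic differential equations. The
LAMN property holds for all non-degenerate Lipschitz equations driven by $Z$ exactly when
the square root of the spectral density has $1-\al/2$ derivatives in $L_2$
(Theorem~\ref{thm1}). More generally, for every $\lambda$ we compute, up to constants, the
largest Hellinger distance between $Z_1$ and $\Gamma Z_1$ over $\|\Gamma-I\|\le\eps$
(Theorem~\ref{thm2}). This yields a continuum of rates between $n^{1/2}$ and $n^{1/\al}$;
the latter rate is familiar from heavy-tailed autoregression \cite{ACD09}.

The proof has two ingredients and uses neither Malliavin calculus nor pointwise density
estimates. The first compares the smoothing of a large jump by the remaining stable noise
with its smoothing by a Gaussian kernel. The comparison is made after summing over all
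scales, and it rests on an inequality of Lions and Villani \cite{LV95}. The second reduces
the equation to the scheme of \cite{Cle23}. We compare one step of the scheme with two half
steps and iterate, as in the sewing lemma \cite{FP06}.

Some questions remain open. For $\al\le1$ we prove that LAMN is equivalent to the
finiteness of the information and that the Sobolev condition is sufficient. It is not
necessary for $\al<1$, and we do not know whether it is necessary for $\al=1$. Throughout,
the law of the noise is regarded as known.

Section~\ref{s2} contains the assumptions and the main results. In Section~\ref{s3} we
derive the statistical statements from the Hellinger bounds of Theorem~\ref{thm2}, which
are proved in Section~\ref{s4}. The appendices contain the proofs of three auxiliary lemmas
and the counterexample for $\al<1$.

\section{Main results}\label{s2}

Let $d\ge2$, and let $X=X^\theta$ be the $\R^d$-valued solution of
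\begin{equation}\label{sde}
dX_t=b(X_t,\beta)\,dt+A(X_{t-},\gamma)\,dZ_t,\qquad X_0=x_0,\quad t\in[0,1].
\end{equation}
The parameter $\theta=(\beta,\gamma)$ ranges over an open set
$\Theta\subset\R^{d_1}\times\R^{d_2}$. We impose the following conditions.
\begin{itemize}
\item[\textbf{H1.}] $Z$ is a strictly $\al$-stable L\'evy process, $0<\al<2$, with L\'evy
measure
\[
\nu(B)=\int_{\Sp}\int_0^\infty 1_B(te)\,t^{-1-\al}\,dt\,\lambda(de).
\]
The finite measure $\lambda$ on the unit sphere $\Sp$ (the \emph{spectral measure}) is not
concentrated on a hyperplane through the origin.
\item[\textbf{H2.}] The $d\times d$ matrix $A(x,\gamma)$ is invertible. The functions $b$
and $A$ are Lipschitz in $x$ uniformly in $\theta$, and their derivatives in $\theta$ exist
and are continuous in $(x,\theta)$.
\end{itemize}

Put $h=1/n$, let $\P_n^\theta$ be the law of $(X_{kh})_{k=1}^n$, and set
\[
r(n)=\mathrm{diag}\big(n^{1/2-1/\al}I_{d_1},\ n^{-1/2}I_{d_2}\big).
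\]
We say that the \emph{LAMN property} holds at $\theta_0$ if there are statistics
$\Delta_n,\Sigma_n$ such that, for every $u$, under $\P_n^{\theta_0}$
\begin{equation}\label{lamn}
\log\frac{d\P_n^{\theta_0+r(n)u}}{d\P_n^{\theta_0}}
=u^\top\Delta_n-\tfrac12u^\top\Sigma_nu+o_\P(1),\qquad
(\Delta_n,\Sigma_n)\Rightarrow(\Sigma^{1/2}N,\Sigma).
\end{equation}
Here $N$ is a standard Gaussian vector independent of $\Sigma$, and $\Sigma$ is allowed to
be singular. If $\Sigma$ is non-random, this is the LAN property.

Let $p$ be the density of $Z_1$. For $a\in\R^d$ and a $d\times d$ matrix $M$ put
\[
S_{a,M}(y)=-\tr M-(a+My)\cdot\frac{\nabla p(y)}{p(y)},\qquad
\J=\int|y|^2\,\frac{|\nabla p(y)|^2}{p(y)}\,dy,
\]
where the ratios are zero on $\{p=0\}$. Let $S(x,y)$ be the vector with components
$S_{A^{-1}\partial_{\beta_i}b,\,0}(y)$ and $S_{0,\,A^{-1}\partial_{\gamma_j}A}(y)$, the
coefficients being evaluated at $(x,\theta_0)$. Denote by $\Phi_t^\beta$ the flow of the
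vector field $b(\cdot,\beta)$, and put
\begin{equation}\label{resid}
\zeta_k=n^{1/\al}A(X_{(k-1)h},\gamma_0)^{-1}
\big(X_{kh}-\Phi_h^{\beta_0}(X_{(k-1)h})\big).
\end{equation}

\begin{thm}\label{thm1}
Assume \textbf{H1} and consider the following statements.
\begin{itemize}
\item[(a)] Every equation \eqref{sde} satisfying \textbf{H2} has the LAMN property at every
$\theta_0\in\Theta$.
\item[(b)] The model $X_t=\Gamma Z_t$, with an unknown invertible matrix $\Gamma$, has the
LAN property with rate $n^{-1/2}$ at $\Gamma=I$.
\item[(c)] $\J<\infty$.
\item[(d)] $\lambda$ has a density $f$ on $\Sp$, and $\sqrt f\in W^{1-\al/2,2}(\Sp)$.
\end{itemize}
If $1<\al<2$, the four statements are equivalent. If $0<\al\le1$, then
{\rm(d)}$\Rightarrow${\rm(a)}$\Leftrightarrow${\rm(b)}$\Leftrightarrow${\rm(c)}.
Under {\rm(c)}, relation \eqref{lamn} holds with
\[
\Delta_n=\frac1{\sqrt n}\sum_{k=1}^nS(X_{(k-1)h},\zeta_k),\qquad
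\Sigma=\int_0^1\!\!\int S(X_t,y)S(X_t,y)^\top p(y)\,dy\,dt,
\]
and with $\Sigma_n$ the Riemann sum for $\Sigma$ over the observation times.
\end{thm}

\begin{ex}
Let $1<\al<2$, so that $1-\al/2<1/2$. Condition (d) holds if $f$ is Lipschitz, and also if
$f$ is the indicator of a spherical cap. Thus the jumps may be confined to a cone.
Condition (d) fails as soon as $\lambda$ has a singular component, however small its mass.
\end{ex}

\begin{rem}
When $\Sigma$ is a.s.\ invertible, \eqref{lamn} identifies $\Sigma^{-1}$ as the efficiency
bound in the sense of \cite{Jeg82}. Appendix~\ref{appB} shows that for every $\al<1$ the
implication (c)$\Rightarrow$(d) fails in dimension two.
\end{rem}

The LAMN statement extends to a class of locally stable noises.

\begin{cor}\label{cor1}
Assume \textbf{H1}, \textbf{H2} and {\rm(c)}. Replace $Z$ in \eqref{sde} by a L\'evy
process whose law on $[0,1]$ is absolutely continuous with respect to that of $Z$. Then
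\eqref{lamn} holds with the same formulae for $\Delta_n$, $\Sigma_n$ and $\Sigma$.
\end{cor}

This covers the L\'evy measures $g\nu$ with $\int(\sqrt g-1)^2d\nu<\infty$ and the matching
drift \cite[Section IV.4]{JS03}, in particular exponential tempering and truncation.

We now turn to an arbitrary spectral measure. For finite measures write
$H(q,q')=\|\sqrt q-\sqrt{q'}\|$, where $\|\cdot\|$ is the $L_2$-norm with respect to a
dominating measure. For a density $q$ write $\I(q)=4\|\nabla\sqrt q\|^2$ for its Fisher
information. We identify a random vector with its law and its density, and denote by $q_r$
the image of $q$ under multiplication by $r$. The standard Gaussian density is $G$. The
quantity of interest is
\[
\omega(\eps)=\sup_{\|\Gamma-I\|\le\eps}H^2(Z_1,\Gamma Z_1),\qquad 0<\eps\le\tfrac12 .
\]

Fix a smooth, radial, radially non-increasing function $\chi$ that equals $1$ for
$|y|\le1$ and $0$ for $|y|\ge2$. Put $\varphi(y)=\chi(y)-\chi(2y)$,
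$c_\varphi=\int\varphi\,d\nu$ and $\mu=\varphi\nu/c_\varphi$. The probability measure $\mu$
is the spectral measure spread radially over $\{1/2\le|y|\le2\}$. Define
\[
\Omega(\eps)=\int_0^\infty(r\wedge\eps)^2\,\I(\mu*G_r)\,r^{\al-1}\,dr .
\]
The constants implied by $\lesssim$ and $\asymp$ may depend on the law of $Z$ and on
$\chi$. Since $\I(\mu*G_r)$ is positive, non-increasing in $r$ and at most $d/r^2$, we have
$\eps^2\lesssim\Omega(\eps)\lesssim\eps^\al$.

\begin{thm}\label{thm2}
Assume \textbf{H1}. Then $\omega(\eps)\lesssim\Omega(\eps)$. If $1<\al<2$, then
\[
\omega(\eps)\asymp\Omega(\eps),\qquad 0<\eps\le\tfrac12 .
\]
\end{thm}

\begin{cor}\label{cor2}
Assume \textbf{H1} and $1<\al<2$. Let $\P_n^\Gamma$ be the law of the sample from
\[
dX_t=b(X_t)\,dt+A(X_{t-})\,\Gamma\,dZ_t,
\]
where $b$ and $A$ are known, bounded and Lipschitz, and $A^{-1}$ is bounded.
\begin{enumerate}
\item Suppose that $b$ and $A$ are constant, or that $\Omega(\eps)\lesssim\eps^\rho$ for
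some $\rho>\al$. For $\eps_n\le1/2$, the quantity
$\sup_{\|\Gamma-I\|\le\eps_n}d_{TV}(\P_n^\Gamma,\P_n^I)$ tends to $0$ if and only if
$n\Omega(\eps_n)\to0$. It tends to $1$ if and only if $n\Omega(\eps_n)\to\infty$.
\item Let $d=2$ and $\Omega(\eps)\asymp\eps^\rho$ with $\al<\rho<2$. Let $\Gamma$ be the
rotation by an unknown angle $\gamma$ in a sufficiently small interval around $0$. Then the
minimax rate for $\gamma$ is $n^{1/\rho}$. That is, $n^{1/\rho}(\hat\gamma_n-\gamma)$ is
tight uniformly in $\gamma$ for some estimator, and there is no estimator for which it
tends to $0$ in probability uniformly in $\gamma$.
\end{enumerate}
\end{cor}

\begin{ex}\label{pole}
Let $1<\al<2$ and $f(e)=|e-e_0|^{-\ell}$, where $e_0\in\Sp$ and $0<\ell<d-1$. Condition
(d) holds exactly when $\ell<d-3+\al$. For $\ell>d-3+\al$ we show in
Section~\ref{s34} that $\Omega(\eps)\asymp\eps^{\al+d-1-\ell}$. Hence every
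$\rho\in(\al,2)$ occurs in Corollary~\ref{cor2}.
\end{ex}

\section{Proofs of Theorem \ref{thm1} and the corollaries}\label{s3}

We use Theorem~\ref{thm2} in Sections~\ref{s34} and \ref{s35}. Its proof in
Section~\ref{s4} relies only on Section~\ref{s31}.

\subsection{An outline and preliminaries}\label{s31}

We first show that $\J<\infty$ is equivalent to $\omega(\eps)\lesssim\eps^2$. This bound
permits us to replace \eqref{sde} by an explicit scheme, to which the usual
$L_2$-regularity argument applies. Finally we identify the condition
$\Omega(\eps)\lesssim\eps^2$ with (d).

Recall that $H^2$ is jointly convex and positively homogeneous, does not increase under
Markov kernels, and is lower semicontinuous for weak convergence. For a probability measure
$\pi$ we have $\I(q*\pi)\le\I(q)$ and
\begin{equation}\label{basic}
H^2(q,q*\pi)\le\int H^2\big(q,q(\cdot-y)\big)\pi(dy),\qquad
H^2\big(q,q(\cdot-y)\big)\le\tfrac14|y|^2\I(q).
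\end{equation}
We also use the standard bounds
\begin{equation}\label{tail}
\P(|Z_1|>t)\lesssim t^{-\al},\qquad
\E\big[|Z_1|^\rho;\,|Z_1|\le t\big]\lesssim t^{\rho-\al}\quad(\rho>\al).
\end{equation}

Write $Z_1=V+C$ with independent summands, where $C$ is compound Poisson with L\'evy
measure $(1-\chi)\nu$. The next three lemmas are proved in Appendix~\ref{appA}.

\begin{lem}\label{lemV}
The function $\sqrt\varphi$ is Lipschitz. Every Schwartz density $q$ satisfies
$\int(1+|y|^2)|\nabla q|^2/q<\infty$. The density $V$ is Schwartz, and $V=V_{1/2}*V'$ for
some Schwartz density $V'$. In particular, $\I(p)<\infty$.
\end{lem}

\begin{lem}\label{lemI}
Let $q=q^{(1)}*q^{(2)}$, where each factor is the convolution of a probability measure with
a Schwartz density. For every integrable $\tilde q\ge0$,
\[
\I(q)\le C_d\,H(q,\tilde q)\big(\I(q^{(1)})\I(q^{(2)})\big)^{1/2}+\I(\tilde q).
\]
\end{lem}

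Call $F=\mathrm{id}+v$ an \emph{$\eps$-map} if $|v(0)|\le\eps$ and $\Lip v\le\eps\le1/2$.
The operator $U_Fg=|\det\nabla F|^{1/2}\,g\circ F$ is unitary in $L_2(\R^d)$. If $\xi$ has
density $q$, then $H(\xi,F(\xi))=\|U_F\sqrt q-\sqrt q\|$. Put
$\|g\|_*=\|g\|+\|(1+|y|)\nabla g\|$.

\begin{lem}\label{lemK}
\begin{enumerate}
\item For every $\eps$-map $F$ we have $\|U_Fg-g\|\lesssim\eps\|g\|_*$.
\item We have $\omega(\eps)\gtrsim\eps^2$. For every $\eps\le1/2$ there is $g\ge0$ such that
\begin{equation}\label{Kfun}
\|\sqrt p-g\|^2+\eps^2\|g\|_*^2\lesssim\omega(\eps).
\end{equation}
\item For every $\eps$-map $F$ we have $H^2(Z_1,F(Z_1))\lesssim\omega(\eps)$. Moreover,
$\J<\infty$ if and only if $\omega(\eps)\lesssim\eps^2$.
\end{enumerate}
\end{lem}

It is convenient to replace the integral $\Omega$ by a sum. \emph{All sums over scales
below run over powers of $2$.} For fixed $\eps$ and a function $g\ge0$ put
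\[
w(r)=r^{\al-2}(r\wedge\eps)^2,\qquad \ws{g}=\sum_{r\in2^{\mathbb Z}}w(r)g(r),\qquad
m(r)=r^2\,\I(\mu*G_r)\le d.
\]
The sum $\ws g$ is finite for bounded $g$, and $\sum_{r\ge1}w(r)\lesssim\eps^2$. By
monotonicity of $\I(\mu*G_r)$ we have $\Omega(\eps)\asymp\ws m$. For dyadic $t$,
\begin{equation}\label{dil}
\ws{g(t\,\cdot)}\le\max(t^{-\al},t^{2-\al})\,\ws g .
\end{equation}
Since $G_{2r}=G_r*G_{\sqrt3r}$, inequality \eqref{basic} gives
$H^2(\mu*G_r,\mu*G_{2r})\lesssim m(r)$. Hence, for dyadic $r<r'$,
\begin{equation}\label{chain}
H(\mu*G_r,\mu*G_{r'})\lesssim\sum_{r\le t<r'}\sqrt{m(t)}.
\end{equation}
Finally, apply Lemma~\ref{lemI} to $\mu*G_r=(\mu*G_{r/2})*G_{\sqrt3r/2}$ and
$\tilde q=g^2*G_r$, where $g\ge0$. We obtain
\begin{equation}\label{key}
m(r)\lesssim H(\mu*G_r,\,g^2*G_r)\sqrt{m(r/2)}+r^2\|\nabla g\|^2 .
\end{equation}

\subsection{Reduction to an explicit scheme}\label{s32}

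Fix the coefficients $b(x)$ and $A(x)$. Let $Q_t(x,\cdot)$ be the law of
$\Phi_t(x)+A(x)Z_t$, and let $\Q_n$ be the law of $n$ steps of the Markov chain with kernel
$Q_h$ started at $x_0$.

\begin{prop}\label{scheme}
Suppose that $\omega(\eps)\lesssim\eps^\rho$ with $\max(1,\al)<\rho\le2$. Let $b$ and $A$ be
bounded and Lipschitz, with $A^{-1}$ bounded. Then $H^2(\P_n,\Q_n)\lesssim n^{-c_0}$ for
some $c_0=c_0(\al,\rho)>0$. The constant depends on $b$ and $A$ only through these bounds
and the Lipschitz constants.
\end{prop}

\begin{proof}
We first prove that, for small $t$,
\begin{equation}\label{two}
\sup_xH^2\big(Q_t^2(x,\cdot),Q_{2t}(x,\cdot)\big)\lesssim t^{1+c_0}.
\end{equation}
Put $s=t^{1/\al}$, and let $\xi_1,\xi_2$ be independent copies of $Z_1$. Subtract
$\Phi_{2t}(x)$ from the endpoint and multiply by $s^{-1}A(x)^{-1}$. The two laws in
\eqref{two} become those of
\[
\xi_1+v(\xi_1)+(I+B(\xi_1))\xi_2\qquad\text{and}\qquad\xi_1+\xi_2,
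\]
where
\begin{align*}
v(y)&=s^{-1}A(x)^{-1}\big[\Phi_t(\Phi_t(x)+sA(x)y)-\Phi_{2t}(x)\big]-y,\\
I+B(y)&=A(x)^{-1}A\big(\Phi_t(x)+sA(x)y\big).
\end{align*}
We have $v(0)=0$, $\Lip v\lesssim t$, $\|B(0)\|\lesssim t$ and $\Lip B\lesssim s$. The
matrices $I+B(y)$ have uniformly bounded inverses. Put $\delta=t^{1/(4\al)}$ and write
$B=B_1+B_2$ with
\[
B_2(y)=(B(y)-B(0))\big(1-\chi(sy/\delta)\big).
\]
Then $\|B_1(y)\|\lesssim t+s|y|1_{s|y|\le2\delta}$. Also $\Lip B_2\lesssim s$, and
$B_2(y)=0$ for $s|y|\le\delta$.

Condition on $\xi_1$ and replace $B$ by $B_2$. Since $B_1$ is uniformly small, $I+B_2$ has
a bounded inverse. By convexity and \eqref{tail}, the squared Hellinger distance incurred
is at most a constant times
\[
\E\|B_1(\xi_1)\|^\rho\lesssim t^\rho+t\delta^{\rho-\al}.
\]

The resulting vector is $F(\xi_1)+\xi_2$, where $F(y)=y+v(y)+B_2(y)\xi_2$. Now condition on
$\xi_2$. If $s|\xi_2|\le\delta$, then $F$ is an $\eps$-map with $\eps\lesssim t+s|\xi_2|$,
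and Lemma~\ref{lemK}(3) gives
\[
H^2(F(\xi_1),\xi_1)\lesssim(t+s|\xi_2|)^\rho .
\]
The event $s|\xi_2|>\delta$ has probability $O(t\delta^{-\al})$. On it we use the fact that
$F(\xi_1)=\xi_1+v(\xi_1)$ with conditional probability $1-O(t\delta^{-\al})$. This gives
$H^2(F(\xi_1),\xi_1)\lesssim t^\rho+t\delta^{-\al}$. Averaging over $\xi_2$, we bound the
left side of \eqref{two} by a constant times
\[
t^\rho+t\delta^{\rho-\al}+t^2\delta^{-2\al}.
\]
This proves \eqref{two} with $c_0=\min\{\rho-1,(\rho-\al)/(4\al),1/2\}$.

Let $\Q_{n,j}$ be the law of the scheme with step $h2^{-j}$, recorded at the times $kh$.
For two Markov chains with the same starting point, the squared Hellinger distance between
the path laws is at most the number of steps times the supremum of the one-step squared
distances. Thus \eqref{two} yields
\[
H^2(\Q_{n,j},\Q_{n,j+1})\lesssim(h2^{-j})^{c_0}.
\]
Summing the square roots gives $H^2(\Q_n,\Q_{n,j})\lesssim h^{c_0}$ uniformly in $j$.

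Since $\Phi_t(x)=x+tb(x)+O(t^2)$, the scheme driven by the increments of $Z$ converges in
probability to $X$ as its step tends to zero, just as the Euler scheme does \cite{KP91}.
Hence $\Q_{n,j}\Rightarrow\P_n$ as $j\to\infty$. Lower semicontinuity completes the proof.
\end{proof}

\subsection{Equivalence of (a), (b), (c), and proof of Corollary \ref{cor1}}\label{s33}

For finite measures $P_0,P_1,P_0',P_1'$ let $\Lambda=dP_1/dP_0$ and $\Lambda'=dP_1'/dP_0'$.
Writing the ratios in terms of densities, one checks that
\begin{equation}\label{LR}
\int\Big|\frac{\Lambda}{1+\Lambda}-\frac{\Lambda'}{1+\Lambda'}\Big|\,dP_0
\le\|P_0-P_0'\|_1+\|P_1-P_1'\|_1 .
\end{equation}
So \eqref{lamn} passes to a limit of models that approximate the given one in total
variation.

\smallskip
\emph{(c) implies (a).} Restrict $\theta$ to a compact neighborhood of $\theta_0$. In $b$
and $A$, replace $x$ by its projection onto the ball of radius $K$. Uniformly in $\theta$,
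the process stays in the ball of radius $K-1$ with probability tending to one as
$K\to\infty$. On this event the sample and, for large $n$, the statistics $\Delta_n$ and
$\Sigma_n$ are unchanged. By \eqref{LR} we may therefore assume that $b$, $A$ and $A^{-1}$
are bounded, and that the derivatives in $\theta$ are bounded and uniformly continuous. By
Lemma~\ref{lemK}(3), Proposition~\ref{scheme} applies with $\rho=2$, uniformly in $\theta$.
It remains to prove \eqref{lamn} for the laws $\Q_n^\theta$.

The square root of the density of $a+(I+M)Z_1$ is Fr\'echet differentiable in $L_2$ at
$(a,M)=(0,0)$, with derivative $\frac12S_{a,M}\sqrt p$. Indeed, the corresponding assertion
is clear when $\sqrt p$ is replaced by a function in $C_c^\infty$. Such functions are dense
for $\|\cdot\|_*$, and Lemma~\ref{lemK}(1) controls the approximation error.

Let $\theta=\theta_0+r(n)u$ with $u=(u_1,u_2)$. Under $\Q_n^\theta$, given the past and
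$X_{(k-1)h}=x$, the residual \eqref{resid} has the law of $a+(I+M)Z_1$, where
\begin{align*}
a&=n^{1/\al}A^{-1}\big(\Phi_h^\beta(x)-\Phi_h^{\beta_0}(x)\big)
=n^{-1/2}A^{-1}\partial_\beta b\,[u_1]+o(n^{-1/2}),\\
M&=A^{-1}A(x,\gamma)-I=n^{-1/2}A^{-1}\partial_\gamma A\,[u_2]+o(n^{-1/2}).
\end{align*}
Both remainders are uniform in $x$; for the first one use Gronwall's inequality. Hence,
uniformly in $x$, the square root of the one-step likelihood ratio is
\[
1+\tfrac12n^{-1/2}u^\top S(x,\zeta_k)+o(n^{-1/2})\quad\text{in }L_2(p),
\]
and the singular part has mass $o(1/n)$. Moreover $S(x,y)=L(x)S_0(y)$, where $L$ is a
bounded continuous matrix function and $S_0\in L_2(p)$ is the centered vector of the
$d+d^2$ basic scores. Under these conditions Le Cam's quadratic expansion, in its
martingale form \cite{Jeg82,Swe85}, gives the first relation in \eqref{lamn}.

To identify the limit, realize the scheme under $\theta_0$ with
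$\zeta_k=n^{1/\al}(Z_{kh}-Z_{(k-1)h})$. Consider the random walk
\[
\Big(Z_{[nt]/n},\ n^{-1/2}\sum_{k\le nt}S_0(\zeta_k)\Big).
\]
Its components converge to $Z$ and to a Brownian motion $W$ with covariance
$\E S_0S_0^\top$. Every joint limit point is a L\'evy process. Since $Z$ has no Gaussian
part, the L\'evy--It\^o decomposition shows that $Z$ and $W$ are independent. The scheme
converges in probability to $X$, which is a functional of $Z$. By the convergence theorem
for stochastic integrals \cite{KP91},
\[
\Delta_n\Rightarrow\int_0^1L(X_{t-})\,dW_t,\qquad\Sigma_n\Rightarrow\Sigma,
\]
jointly with each other and with the finite-dimensional distributions of the observed path.
Given $X$, the integral is Gaussian with covariance $\Sigma$. This proves (a).

\smallskip
\emph{(a) implies (b), and (b) implies (c).} The model in (b) is a special case of
\eqref{sde}. Its sample is equivalent to $n$ independent copies of $\Gamma Z_1$. Under LAN
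the local alternatives are not asymptotically singular along any subsequence. Hence
$\sqrt n\,(U_{I+M/\sqrt n}\sqrt p-\sqrt p)$ is bounded in $L_2$ for every $M$. Its limit in
the sense of distributions is $(My)\cdot\nabla\sqrt p+\frac12(\tr M)\sqrt p$, which must
belong to $L_2$. Taking the matrix units for $M$ gives $\J<\infty$.

\smallskip
\emph{Proof of Corollary \ref{cor1}.} Let $D$ be the density of the new law of the noise,
and let $\tilde\P_n^\theta$ be the new law of the sample. Since $A$ is invertible, $D$ is a
functional of $X^{\theta_0}$. Given $\eta>0$, choose a bounded continuous function $g>0$ of
finitely many values of the path such that $\E|D-g(X^{\theta_0})|<\eta$. Let $g_n$ be $g$
evaluated at the nearest observation times.

If $\theta_n\to\theta_0$, then $X^{\theta_n}\to X^{\theta_0}$ uniformly in probability.
Therefore
\[
\|\tilde\P_n^{\theta_n}-g_n\P_n^{\theta_n}\|_1\le\eta+o(1),
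\]
and the same holds with $\theta_0$ in place of $\theta_n$. Multiplication by $g_n$ does not
change likelihood ratios. By the joint convergence proved above, it only multiplies the
limit law by $g(X)$, and so it preserves the independence of $N$ and $X$. Apply \eqref{LR}
and let $\eta\to0$. \qed

\subsection{The Sobolev condition}\label{s34}

If $\mu$ has a density $\psi^2$ with $\psi\ge0$, put
$\varpi(r)=\sup_{|y|\le r}\|\psi(\cdot+y)-\psi\|$.

\begin{lem}\label{lemS}
If $\mu$ has a density, then $\ws m\lesssim\ws{\varpi^2}$. If
$\sum_{t\le1}\sqrt{m(t)}<\infty$, then $\mu$ has a density and, for dyadic $r$,
\begin{equation}\label{inv}
\varpi(r)\lesssim\sum_{t\le r}\sqrt{m(t)} .
\end{equation}
\end{lem}

\begin{proof}
For $g=\psi*G_r$, Plancherel's identity gives
\[
\|\psi-g\|^2+r^2\|\nabla g\|^2
\lesssim\int\min(1,r^2|\xi|^2)\,|\hat\psi(\xi)|^2d\xi\lesssim\varpi(r)^2 .
\]
By \eqref{key}, $m(r)\lesssim\varpi(r)\sqrt{m(r/2)}+\varpi(r)^2$. Summation, \eqref{dil} and
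the Cauchy--Schwarz inequality yield
\[
\ws m\lesssim\ws{\varpi^2}^{1/2}\ws m^{1/2}+\ws{\varpi^2}.
\]
As $\ws m<\infty$, the first assertion follows.

Under the second hypothesis, \eqref{chain} shows that $\sqrt{\mu*G_r}$ converges in $L_2$
as $r\to0$. Its limit $\psi$ satisfies $\mu=\psi^2dy$, and
$\|\psi-\sqrt{\mu*G_r}\|\lesssim\sum_{t<r}\sqrt{m(t)}$. Together with the second inequality
in \eqref{basic}, this gives \eqref{inv}.
\end{proof}

Put $\sigma=1-\al/2\in(0,1)$. The measure $\mu$ has a density exactly when $\lambda$ does.
In that case $\psi(y)$ is $\sqrt{f(y/|y|)}$ times a non-zero radial Lipschitz function
supported in an annulus. In polar coordinates, (d) is therefore equivalent to
$\psi\in W^{\sigma,2}(\R^d)$, that is, to $\sum_rr^{-2\sigma}\varpi(r)^2<\infty$.

We have $w(r)/\eps^2\uparrow r^{-2\sigma}$ as $\eps\downarrow0$. By Lemma~\ref{lemS}, (d)
implies $\Omega(\eps)\lesssim\eps^2$. Conversely, this bound implies
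$\sum_rr^{-2\sigma}m(r)<\infty$. Then \eqref{inv} holds, and Hardy's inequality gives (d).
Thus
\[
\text{(d)}\iff\Omega(\eps)\lesssim\eps^2\qquad\text{for every }\al\in(0,2).
\]
With Theorem~\ref{thm2} and Lemma~\ref{lemK}(3), this completes the proof of
Theorem~\ref{thm1}. \qed

\smallskip
To verify Example~\ref{pole}, suppose that $\varpi(r)\asymp r^\kappa$ for $r\le1$, where
$0<\kappa<\sigma$. Lemma~\ref{lemS} gives $\Omega(\eps)\lesssim\eps^{\al+2\kappa}$. Hence
$m(t)\lesssim t^{-\al}\Omega(t)\lesssim t^{2\kappa}$. By \eqref{inv}, for dyadic $\eps$ and
$\delta<1$,
\[
\eps^\kappa\lesssim\sum_{\delta\eps<t\le\eps}\sqrt{m(t)}+(\delta\eps)^\kappa .
\]
For a small fixed $\delta$, some $t\in(\delta\eps,\eps]$ must satisfy
$m(t)\gtrsim\eps^{2\kappa}$. Thus $\Omega(\eps)\asymp\eps^{\al+2\kappa}$. In
Example~\ref{pole}, scaling near the singular ray gives $\kappa=(d-1-\ell)/2$.

\subsection{Proof of Corollary \ref{cor2}}\label{s35}

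By Theorem~\ref{thm2} and Proposition~\ref{scheme}, we may replace $\P_n^\Gamma$ by the law
of the scheme, uniformly in $\Gamma$. For constant coefficients the scheme is exact. A
bijection that does not depend on $\Gamma$ turns a sample from the scheme into $n$
independent copies of $\Gamma Z_1$. The Hellinger affinity between the laws for $\Gamma$
and $I$ is then $(1-H^2(Z_1,\Gamma Z_1)/2)^n$. Assertion (1) follows from
Theorem~\ref{thm2}.

For (2), let $R_t$ be the rotation by the angle $t$. Expand $\sqrt p$ in angular Fourier
modes, and let $s_k$ be the squared $L_2$-norm of the $k$-th mode. Then
\[
H^2(Z_1,R_tZ_1)=\sum_k|1-e^{ikt}|^2s_k .
\]
Put $T(\eps)=\sum_k\min(1,\eps^2k^2)s_k$. Averaging over $|t|\le\eps$ gives
$T(\eps)\lesssim\omega(\eps)$.

For the converse, let $g$ be the sum of the modes with $|k|\le1/\eps$. Lemma~\ref{lemV}
gives $\nabla\sqrt p\in L_2$, and Appendix~\ref{appB} shows that
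$y\cdot\nabla\sqrt p\in L_2$ for every $\lambda$. Hence
\[
\|\sqrt p-g\|^2+\eps^2\|g\|_*^2\lesssim T(\eps)+\eps^2 .
\]
By Lemma~\ref{lemK}(1), $\omega(\eps)\lesssim T(\eps)+\eps^2$. Since $\rho<2$, we conclude
that $T(\eps)\asymp\eps^\rho$ for small $\eps$.

For $K>1$ and $t>0$ we have
\[
T(Kt)\le K^2\sum_{|k|\le1/t}t^2k^2s_k+T(t).
\]
Fixing $K$ large, we see that the last sum is at least a constant times $t^\rho$. Therefore
$H^2(Z_1,R_tZ_1)\asymp|t|^\rho$ for small $|t|$. The lower bound in (2) follows by testing
two points at distance of order $n^{-1/\rho}$. The family has finite metric dimension for
the Hellinger distance, so Le Cam's theorem \cite{LeC73} provides an estimator whose
Hellinger error is $O_\P(n^{-1/2})$ uniformly. This is the upper bound. \qed

\section{Fisher information across scales and two-sided Hellinger bounds}\label{s4}

\subsection{Discussion and an outline of the proof}

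A jump of length about $1/r$ occurs with probability of order $r^\al$. After multiplication
by $r$ it has law $\mu$, and the rest of the noise blurs it at scale $r$. The matrix
$\Gamma$ moves it by a distance of order $\eps$. This explains the form of $\Omega$.

The difficulty is that the blur is not Gaussian. It has heavy tails, and these may conceal
the irregularities of $\mu$ in regions of small mass. We do not compare the two blurs at a
single scale. Instead, Lemma~\ref{lemI} bounds each of them in terms of the other, with an
error that can be absorbed after summing over scales.

By monotonicity of $\omega$ and the inequality $\Omega(2\eps)\le4\Omega(\eps)$, we may
assume that $\eps$ is dyadic. The letter $\delta$ denotes a small power of $2$. Constants
do not depend on $\delta$ unless they carry it as a subscript.

\subsection{Proof of Theorem \ref{thm2}: the upper bound}

\emph{Step 1: smoothing by the small jumps.} Put $\tilde m(r)=r^2\I(\mu*V_r)\le\I(V)$.
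Apply Lemma~\ref{lemI} to $q=(\mu*V_{r/2})*V_r'$ and $\tilde q=q*G_{\delta r}$. By
\eqref{basic}, $H(q,\tilde q)\lesssim\delta\sqrt{\tilde m(r)}$. Also
$\I(\tilde q)\le\I(\mu*G_{\delta r})$. Hence
\[
\tilde m(r)\lesssim\delta\sqrt{\tilde m(r)\,\tilde m(r/2)}+\delta^{-2}m(\delta r).
\]
By \eqref{dil}, $\ws{\tilde m}\le C\delta\ws{\tilde m}+C_\delta\ws m$. The sum
$\ws{\tilde m}$ is finite, so a small fixed $\delta$ gives
\begin{equation}\label{mtilde}
\ws{\tilde m}\lesssim\ws m .
\end{equation}

\emph{Step 2: a weighted bound.} Let $\xi=Y+t\vartheta+\xi'$ with independent summands,
where $Y\sim\mu$, $0<t\le1$, $\E|\xi'|^2\lesssim1$, and $\vartheta$ has density $V$ or $G$.
We claim that, for $\|\Gamma-I\|\le\eps$,
\begin{equation}\label{weighted}
H^2(\xi,\Gamma\xi)\lesssim\eps^2\big(1+\I(\mu*\vartheta_t)\big).
\end{equation}
Put $\eta=Y+t\vartheta$, and denote by $\mathsf s_\xi,\mathsf s_\eta,\mathsf s_\vartheta$
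the logarithmic gradients of the respective densities, evaluated at the corresponding
random vectors. Then $\mathsf s_\xi=\E[\mathsf s_\eta|\xi]$ and
$\mathsf s_\eta=t^{-1}\E[\mathsf s_\vartheta|\eta]$. By Lemma~\ref{lemK}(1) and Jensen's
inequality,
\[
H^2(\xi,\Gamma\xi)\lesssim
\eps^2\big(1+\E[(1+|\xi'|^2+|\eta|^2)|\mathsf s_\eta|^2]\big).
\]
By independence, the terms $1+|\xi'|^2$ contribute $O(\I(\mu*\vartheta_t))$. So does the
term $|\eta|^2$ on $\{|\eta|\le4\}$. On $\{|\eta|>4\}$ we have $|\eta|\le2t|\vartheta|$,
because $|Y|\le2$. The remaining contribution is therefore at most
$4\E[|\vartheta|^2|\mathsf s_\vartheta|^2]$, which is finite by Lemma~\ref{lemV}. This
proves \eqref{weighted}.

\emph{Step 3: the largest jump.} Since $1-\chi=\sum_{j\ge1}\varphi(2^{-j}\cdot)$, the
vector $C$ is a sum of independent compound Poisson vectors. The $j$-th has intensity
$c_\varphi2^{-j\al}$, and its jumps are distributed as $2^jY$. Let $J$ be the largest index
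for which a jump occurs, with $J=0$ if there is none. Then $\P(J=j)\lesssim2^{-j\al}$.

Given $J=j\ge1$, put $r=2^{-j}$ and single out the first jump of index $j$. The conditional
law of $rZ_1$ is that of
\[
\xi^{(r)}=Y+rV+\xi'
\]
with independent summands. Here $\E|\xi'|^2\lesssim1$, since $\xi'$ is a sum of vectors of
length at most $2$ whose number has a bounded second moment. By Lemmas~\ref{lemV} and
\ref{lemK}(1), $H^2(V,\Gamma V)\lesssim\eps^2$. Convexity now gives
\begin{equation}\label{mix}
H^2(Z_1,\Gamma Z_1)\lesssim\eps^2+\sum_{r<1}r^\al H^2(\xi^{(r)},\Gamma\xi^{(r)}).
\end{equation}
By \eqref{weighted}, the terms with $r\ge\eps$ sum to $O(\eps^2+\ws{\tilde m})$.

For $r<\eps$, let $\tilde\xi$ have the law $\xi^{(r)}*G_\eps$. By \eqref{basic} and
\eqref{chain},
\begin{align*}
H(\xi^{(r)},\tilde\xi)&\le H(\mu*V_r,\mu*V_r*G_r)+H(\mu*G_r,\mu*G_\eps)\\
&\lesssim\sqrt{\tilde m(r)}+\sum_{r\le t<\eps}\sqrt{m(t)} .
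\end{align*}
The distance between $\Gamma\xi^{(r)}$ and $\Gamma\tilde\xi$ is the same. By
\eqref{weighted}, $H^2(\tilde\xi,\Gamma\tilde\xi)\lesssim\eps^2+m(\eps)$. Furthermore,
\[
\sum_{r<\eps}r^\al\Big(\sum_{r\le t<\eps}\sqrt{m(t)}\Big)^2
\lesssim\sum_{r<\eps}r^\al\sum_{r\le t<\eps}(t/r)^{\al/2}m(t)
\lesssim\sum_{t<\eps}t^\al m(t).
\]
Thus the terms of \eqref{mix} with $r<\eps$ sum to $O(\eps^2+\ws{\tilde m}+\ws m)$. Since
$\eps^2\lesssim\ws m$, inequality \eqref{mtilde} yields $\omega(\eps)\lesssim\ws m$. \qed

\subsection{Proof of Theorem \ref{thm2}: the lower bound}

We need two estimates. The first expresses that the tail of $p$ is produced by a single
jump.

\begin{lem}\label{onejump}
For $0<r\le1$,
\[
H^2\big(c_\varphi^{-1}r^{-\al}\varphi\,p_r,\ \mu*p_r\big)\lesssim r^\al .
\]
\end{lem}

\begin{proof}
Put $t=r^\al$, so that $p_r$ is the density of $Z_t$. Let
$\Xi=\sum_{s\le t}\varphi(\Delta Z_s)$. By the Mecke formula, $(t\varphi\nu)*p_r$ is the
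image of the measure $\Xi\,\P$ under $Z_t$. The image of $\varphi(Z_t)\,\P$ is
$\varphi p_r$. It therefore suffices to prove that
\begin{equation}\label{mecke}
\E\big(\sqrt{\varphi(Z_t)}-\sqrt\Xi\big)^2\lesssim t^2 .
\end{equation}

Put $c=1/(4\sqrt d)$. Let $K$ be the number of jumps longer than $c$ in $[0,t]$, and let
$Z_t'$ be $Z_t$ with these jumps removed. Then $K$ is independent of $Z_t'$ and is Poisson
with mean $O(t)$. Moreover,
\[
\E|Z_t'|^2\lesssim t,\qquad \log\E e^{y\cdot Z_t'}\lesssim t(|y|+e^{c|y|}).
\]
Take $y$ of length $c^{-1}\log(1/t)$ along each of the $2d$ coordinate directions. Markov's
inequality gives $\P(|Z_t'|\ge1/2)\lesssim t^{1/(2c\sqrt d)}=t^2$.

On $\{K=0\}$ the square in \eqref{mecke} is at most $1_{|Z_t'|\ge1/2}$. On $\{K=1\}$ it is
$O(|Z_t'|^2)$, because $\sqrt\varphi$ is Lipschitz. On $\{K\ge2\}$ it is $O(K)$. Each case
contributes $O(t^2)$.
\end{proof}

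The second estimate controls the effect of the heavy tails of the blur.

\begin{lem}\label{mask}
Let $1<\al<2$ and $D_\delta(r)=H^2(\mu*G_r,\ \mu*G_r*p_{\delta r})$. Then
$\ws{D_\delta}\lesssim\delta^\al\ws m$.
\end{lem}

\begin{proof}
Put $q=\mu*G_r$. For $|y|\le2^kr$, compare $q$ and its translate with $\mu*G_{2^kr}$ and
its translate. By \eqref{chain} and \eqref{basic},
\[
H^2\big(q,q(\cdot-y)\big)\lesssim\Big(\sum_{i=0}^k\sqrt{m(2^ir)}\Big)^2
\le(k+1)\sum_{i=0}^km(2^ir).
\]
For $|y|\le r$ we use instead the bound $m(r)|y|^2/r^2$. Average over $y=\delta rZ_1$ and
apply \eqref{tail}. This gives
\[
D_\delta(r)\lesssim\delta^\al\sum_{i\ge0}(i+1)2^{-i\al}m(2^ir).
\]
By \eqref{dil},
\[
\ws{D_\delta}\lesssim\delta^\al\ws m\sum_{i\ge0}(i+1)2^{-i(2\al-2)} .
\]
The series converges because $\al>1$.
\end{proof}

Now let $1<\al<2$, and take $g$ from \eqref{Kfun}. For dyadic $r\le1$ define
\begin{gather*}
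T_rg(y)=c_\varphi^{-1/2}r^{-(\al+d)/2}\sqrt{\varphi(y)}\,g(y/r),\\
e(r)=\|T_r(\sqrt p-g)\|^2+r^2\|\nabla T_rg\|^2+r^\al .
\end{gather*}
For $r>1$ put $e(r)=0$. A change of variables gives
\[
w(r)e(r)\lesssim\int_{1/2\le r|y|\le2}
\big((\sqrt p-g)^2+\eps^2g^2+\eps^2|y|^2|\nabla g|^2\big)\,dy+w(r)r^\al .
\]
The annuli have bounded overlap. Since $\al>1$, we also have
$\sum_{r\le1}w(r)r^\al\lesssim\eps^2$. By Lemma~\ref{lemK}(2),
\begin{equation}\label{esum}
\ws e\lesssim\omega(\eps).
\end{equation}

Note that $(T_r\sqrt p)^2=c_\varphi^{-1}r^{-\al}\varphi p_r$. Hence Lemma~\ref{onejump}
yields $H^2(\mu*p_r,(T_rg)^2)\lesssim e(r)$ for $r\le1$. Consequently, for $r\le1/\delta$,
\[
H\big(\mu*G_r,\ (T_{\delta r}g)^2*G_r\big)\lesssim\sqrt{D_\delta(r)}+\sqrt{e(\delta r)} .
\]
Insert this into \eqref{key}, applied to the function $T_{\delta r}g$. We obtain
\[
m(r)\lesssim\Big(\sqrt{D_\delta(r)}+\sqrt{e(\delta r)}\Big)\sqrt{m(r/2)}
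+\delta^{-2}e(\delta r),\qquad r\le1/\delta .
\]
The scales $r>1/\delta$ contribute $O(\eps^2)$ to $\ws m$. Sum with the weights $w$, and use
the Cauchy--Schwarz inequality, \eqref{dil}, \eqref{esum} and Lemma~\ref{mask}. The result
is
\[
\ws m\le C\delta^{\al/2}\ws m+C_\delta\sqrt{\omega(\eps)\ws m}+C_\delta\,\omega(\eps).
\]
The sum $\ws m$ is finite for each $\eps>0$. Fixing $\delta$ with
$C\delta^{\al/2}\le1/2$, we get $\ws m\lesssim\omega(\eps)$. This completes the proof of
Theorem~\ref{thm2}. \qed

\appendix

\section{Proofs of Lemmas \ref{lemV}--\ref{lemK}}\label{appA}

\begin{proof}[Proof of Lemma \ref{lemV}]
For a non-negative $C^2$ function $q$, Taylor's formula gives Glaeser's inequality
\cite{Gla63} in the local form
\begin{equation}\label{glaeser}
|\nabla q(y)|^2\lesssim q(y)\Big(q(y)+\sup_{|z-y|\le1}\|\nabla^2q(z)\|\Big).
\end{equation}
This proves the first two assertions.

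By \textbf{H1}, $|\hat p(\xi)|\le e^{-c|\xi|^\al}$ for some $c>0$. Consider an infinitely
divisible law without Gaussian part whose L\'evy measure lies between $c'\chi\nu$ and
$\chi\nu$, where $c'>0$. Its characteristic function is $O(e^{-cc'|\xi|^\al})$, and all
derivatives of its exponent grow at most polynomially. Its density is therefore Schwartz.

This applies to $V$. The L\'evy measure of $V_{1/2}$ is
$2^{-\al}\chi(2\,\cdot)\nu\le2^{-\al}\chi\nu$, so it also applies to the complementary
factor $V'$. Finally, $\I(p)\le\I(V)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemI}]
Since $\partial_i\partial_jq=\partial_iq^{(1)}*\partial_jq^{(2)}$, the Cauchy--Schwarz
inequality gives
\[
\int\frac{(\partial_i\partial_jq)^2}{q}\le\I(q^{(1)})\,\I(q^{(2)}).
\]
All derivatives of $q$ are bounded, integrable and vanish at infinity. Following
\cite{LV95}, integrate by parts for $\eta>0$:
\[
2\int\frac{(\partial_iq)^4}{(q+\eta)^3}
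=3\int\frac{(\partial_iq)^2\,\partial_i^2q}{(q+\eta)^2}.
\]
Hence
\[
\int\frac{(\partial_iq)^4}{(q+\eta)^3}\le\frac94\int\frac{(\partial_i^2q)^2}{q}.
\]
These bounds control both terms of $\Delta\sqrt{q+\eta}$ in $L_2$. Letting $\eta\to0$, we
obtain $\|\Delta\sqrt q\|^2\le C_d\,\I(q^{(1)})\I(q^{(2)})$.

We may assume that $\I(\tilde q)<\infty$. The lemma follows from the identity
\[
\|\nabla\sqrt q\|^2=-\int(\sqrt q-\sqrt{\tilde q})\,\Delta\sqrt q
+\int\nabla\sqrt{\tilde q}\cdot\nabla\sqrt q
\]
on bounding the last integral by
$\frac12\|\nabla\sqrt{\tilde q}\|^2+\frac12\|\nabla\sqrt q\|^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemK}]
(1) We have $|\det\nabla F|^{1/2}=1+O(\eps)$ and, for smooth $g$,
\[
g(F(y))-g(y)=\int_0^1\nabla g(y+tv(y))\cdot v(y)\,dt .
\]
The maps $\mathrm{id}+tv$ are uniformly bi-Lipschitz, and
$|v(y)|\lesssim\eps(1+|y+tv(y)|)$. A change of variables proves the bound, which extends to
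general $g$ by density.

(2) At a fixed $\xi\ne0$, the characteristic functions of $Z_1$ and $(1+\eps)Z_1$ differ by
at least $c\eps$. Hence $\omega(\eps)\gtrsim\eps^2$.

Let $k$ be a smooth probability density on the matrices, supported in
$\{\|\Gamma-I\|\le\eps\}$ and obtained by rescaling a fixed bump. Put
\[
g=\int k(\Gamma)\,U_\Gamma\sqrt p\;d\Gamma .
\]
Then $g\ge0$, $\|g-\sqrt p\|^2\le\omega(\eps)$, and $\|g\|+\|\nabla g\|\lesssim1$.

For a matrix unit $M$ we have $U_{e^{tM}}g=\int k^{(t)}(\Gamma)U_\Gamma\sqrt p\,d\Gamma$,
where $k^{(t)}$ is the image of $k$ under $\Gamma\mapsto\Gamma e^{tM}$. The function
$\dot k=\partial_tk^{(t)}|_{t=0}$ is supported in $\{\|\Gamma-I\|\le\eps\}$. It has integral
zero and $L_1$-norm $O(1/\eps)$. Therefore
\[
(My)\cdot\nabla g+\tfrac12(\tr M)g
=\int\dot k(\Gamma)\,(U_\Gamma\sqrt p-\sqrt p)\,d\Gamma
\]
has norm $O(\sqrt{\omega(\eps)}/\eps)$. This proves \eqref{Kfun}.

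(3) By unitarity and (1),
\[
\|U_F\sqrt p-\sqrt p\|\le2\|\sqrt p-g\|+C\eps\|g\|_* .
\]
Taking $g$ from (2) gives the first assertion. If $\J<\infty$, taking $g=\sqrt p$ gives
$\omega(\eps)\lesssim\eps^2$. Conversely, under this bound the functions $g$ from (2)
converge to $\sqrt p$ in $L_2$ and have bounded norms $\|g\|_*$. Hence $\J<\infty$.
\end{proof}

\section{Dilations, and a counterexample for $\al<1$}\label{appB}

Put $D_Mq=-\operatorname{div}(My\,q)$ and $\nu_1=(1-\chi)\nu$. The operator $D_M$ is a
derivation for convolution, so
\[
D_Mp=(D_MV)*C+V*(D_M\nu_1)*C .
\]
Suppose that $D_M\nu_1$ is a finite signed measure. The functional
$(a,q)\mapsto\int a^2/q$ is subadditive and decreasing in $q$. It does not increase when
both arguments are convolved with the same probability measure. With $c=\nu_1(\R^d)$ we
have
\[
(D_M\nu_1)*C=e^{-c}\sum_{k\ge0}\frac{(D_M\nu_1)*\nu_1^{*k}}{k!},\qquad
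C\ge e^{-c}\sum_{k\ge0}\frac{(\nu_1+\nu_1*\nu_1)*\nu_1^{*k}}{2(k+2)!}.
\]
The series $\sum_k(k+2)!\,c^k/k!^2$ converges. Together with Lemma~\ref{lemV}, this gives
\begin{equation}\label{twojump}
\int\frac{(D_Mp)^2}{p}\lesssim1+\int\frac{(D_M\nu_1)^2}{\nu_1+\nu_1*\nu_1}.
\end{equation}

For $M=I$ we have $D_I\nu_1=(\al(1-\chi)+y\cdot\nabla\chi)\nu$, and
$|\nabla\chi|^2\lesssim1-\chi$ by \eqref{glaeser}. The right side of \eqref{twojump} is
finite. Thus $y\cdot\nabla\sqrt p\in L_2$ for every $\lambda$, as was used in
Section~\ref{s35}.

Now let $d=2$, $\al<1$ and $0<\tau<1-\al$. Let $Z$ be symmetric, with the $\pi$-periodic
spectral density given on $[0,\pi)$ by
\[
f(\phi)=f_0(\phi)+\sum_{k\ge k_0}2^{-k(1+\tau)}\,
\eta^2\big(k^2(\phi-\phi_k)\big)\sin^2(2^k\phi).
\]
Here $f_0\ge0$ and $\eta\ge0$ are non-zero smooth bumps. The integer $k_0$ and the centers
$\phi_k$ are chosen so that all terms have disjoint supports in $(0,\pi)$. For large $k$
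and $t=2^{-k}\pi/2$,
\[
t^{\al-2}\,\|\sqrt{f(\cdot+t)}-\sqrt f\|^2\gtrsim k^{-2}2^{k(1-\al-\tau)}\to\infty .
\]
So (d) fails.

On the other hand, $f$ is bounded below on two opposite arcs. For $|y|\ge1$, write $y$ as
the sum of two vectors of length comparable to $|y|$, one in each of the corresponding
cones. Integrating over such decompositions gives
$(\nu_1*\nu_1)(y)\gtrsim|y|^{-2-2\al}$. The function $f$ is Lipschitz, and
$|D_M\nu_1(y)|\lesssim|y|^{-2-\al}(f+|f'|)1_{|y|\ge1}$. The right side of \eqref{twojump}
is therefore at most a constant times
\[
1+\int(f+|f'|)^2\int_2^\infty\frac{R^{-1-\al}\,dR}{f+R^{-\al}}\,d\phi
\lesssim1+\int(f+|f'|)^2\log(2+1/f)\,d\phi .
\]
On the support of $f_0$ we have $|f'|^2\lesssim f$. On the support of the $k$-th term we
have $|f'|^2\lesssim\min(2^{-2k\tau},2^{k(1-\tau)}f)$. Hence the last integrand is bounded.
It follows that $\J<\infty$, so (a), (b) and (c) hold although (d) does not.

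\begin{thebibliography}{99}

\bibitem{AJ07} Y. A\"{\i}t-Sahalia and J. Jacod, Volatility estimators for discretely
sampled L\'evy processes, \emph{Ann. Statist.} 35 (2007), 355--392.

\bibitem{ACD09} B. Andrews, M. Calder and R. A. Davis, Maximum likelihood estimation for
$\al$-stable autoregressive processes, \emph{Ann. Statist.} 37 (2009), 1946--1982.

\bibitem{BDN} A. Brouste, L. Denis and T. Ng\^o, LAMN-like property for stable L\'evy SDEs
and application to asymptotic efficiency in the constant scale coefficient case, HAL
preprint (supplement: hal-04554545).

\bibitem{BM18} A. Brouste and H. Masuda, Efficient estimation of stable L\'evy process with
symmetric jumps, \emph{Stat. Inference Stoch. Process.} 21 (2018), 289--307.

\bibitem{Cle23} E. Cl\'ement, Hellinger and total variation distance in approximating
L\'evy driven SDEs, \emph{Ann. Appl. Probab.} 33 (2023); arXiv:2103.09648.

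\bibitem{CG15} E. Cl\'ement and A. Gloter, Local asymptotic mixed normality property for
discretely observed stochastic differential equations driven by stable L\'evy processes,
\emph{Stochastic Process. Appl.} 125 (2015), 2316--2352.

\bibitem{CG20} E. Cl\'ement and A. Gloter, Joint estimation for SDE driven by locally
stable L\'evy processes, \emph{Electron. J. Stat.} 14 (2020), 2922--2956.

\bibitem{CGN19} E. Cl\'ement, A. Gloter and H. Nguyen, LAMN property for the drift and
volatility parameters of a SDE driven by a stable L\'evy process, \emph{ESAIM Probab.
Stat.} 23 (2019), 136--175.

\bibitem{DuM73} W. H. DuMouchel, On the asymptotic normality of the maximum-likelihood
estimate when sampling from a stable distribution, \emph{Ann. Statist.} 1 (1973), 948--957.

\bibitem{FP06} D. Feyel and A. de La Pradelle, Curvilinear integrals along enriched paths,
\emph{Electron. J. Probab.} 11 (2006), 860--892.

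\bibitem{Gla63} G. Glaeser, Racine carr\'ee d'une fonction diff\'erentiable, \emph{Ann.
Inst. Fourier} 13 (1963), 203--210.

\bibitem{Gob01} E. Gobet, Local asymptotic mixed normality property for elliptic diffusion:
a Malliavin calculus approach, \emph{Bernoulli} 7 (2001), 899--912.

\bibitem{IKM15} D. O. Ivanenko, A. M. Kulik and H. Masuda, Uniform LAN property of locally
stable L\'evy process observed at high frequency, \emph{ALEA} 12 (2015), 835--862.

\bibitem{JS03} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes},
2nd ed., Springer, 2003.

\bibitem{Jeg82} P. Jeganathan, On the asymptotic theory of estimation when the limit of the
log-likelihood ratios is mixed normal, \emph{Sankhy\=a Ser. A} 44 (1982), 173--212.

\bibitem{KM26} O. M. Kulyk and H. Masuda, LAD estimation of locally stable SDE,
arXiv:2603.28564 (2026).

\bibitem{KP91} T. G. Kurtz and P. Protter, Weak limit theorems for stochastic integrals and
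stochastic differential equations, \emph{Ann. Probab.} 19 (1991), 1035--1070.

\bibitem{LeC60} L. Le Cam, Locally asymptotically normal families of distributions,
\emph{Univ. California Publ. Statist.} 3 (1960), 37--98.

\bibitem{LeC73} L. Le Cam, Convergence of estimates under dimensionality restrictions,
\emph{Ann. Statist.} 1 (1973), 38--53.

\bibitem{LV95} P.-L. Lions and C. Villani, R\'egularit\'e optimale de racines carr\'ees,
\emph{C. R. Acad. Sci. Paris S\'er. I} 321 (1995), 1537--1541.

\bibitem{Mas19} H. Masuda, Non-Gaussian quasi-likelihood estimation of SDE driven by
locally stable L\'evy process, \emph{Stochastic Process. Appl.} 129 (2019), 1013--1059.

\bibitem{Swe85} A. R. Swensen, The asymptotic distribution of the likelihood ratio for
autoregressive time series with a regression trend, \emph{J. Multivariate Anal.} 16 (1985),
54--70.

\bibitem{Wat07} T. Watanabe, Asymptotic estimates of multi-dimensional stable densities and
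their applications, \emph{Trans. Amer. Math. Soc.} 359 (2007), 2851--2879.

\end{thebibliography}
\end{document}
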